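\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hmargin=1in,vmargin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\pos}{\Phi^+}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Bic}{Bic}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\hgt}{ht}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{Atheorem}{Theorem A}
\newtheorem*{Btheorem}{Theorem B}
\newtheorem*{Ctheorem}{Theorem C}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Extended weak order is wild]{Extended weak order is wild beyond affine type and rank three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
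Dyer's extended weak order enlarges the weak order of a Coxeter group by replacing inversion sets with arbitrary biclosed sets of positive roots. Biclosed sets have been described explicitly in finite type, in affine type and in rank three. We prove that, among irreducible Coxeter groups of finite rank, these are the only cases in which a description of this kind exists.

More precisely, we determine the Borel complexity of classifying biclosed sets up to the action of the group. There are finitely many orbits in finite and affine type. For hyperbolic triangle groups the orbit relation is hyperfinite and not smooth. In every other case it is a universal countable Borel equivalence relation. In these last cases we also show that the extended weak order has an interval isomorphic to that of the universal Coxeter group of infinite rank, that no semialgebraic family cuts out all biclosed sets, and that the first-order theory of the poset is undecidable. The main step is the construction of a three-dimensional subspace whose roots form a root system of infinite rank.
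\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be a Coxeter group with root system $\Phi$ and positive roots $\pos$. Each element of $W$ is determined by its set of inversions, and containment of these sets defines the weak order. When $W$ is finite, inversion sets correspond to the regions of the Coxeter arrangement and form a lattice. When $W$ is infinite they no longer form a lattice, and it is natural to look for infinite sets of roots which can serve as the missing elements.

Dyer's candidates, which arose from his work on Kazhdan--Lusztig theory, are the \newword{biclosed sets} \cite{Dyer2019}. A set $B\subseteq\pos$ is biclosed if both $B$ and $\pos\setminus B$ contain every root which is a nonnegative combination of two of their elements. Ordered by containment, the biclosed sets form the \newword{extended weak order} $\Bic(W)$. The finite biclosed sets are the inversion sets, and the action of $W$ on itself by left multiplication extends to an action on the set $\Bic(W)$.

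Two problems have guided the subject. One is Dyer's conjecture that $\Bic(W)$ is a lattice. The other is to say what the biclosed sets are; Hohlweg and Labb\'e \cite{HL} name this as the first of the main difficulties in the conjecture. Progress on the two has gone together. Barkley and Speyer classified the biclosed sets in affine type \cite{BS22}, as did Dyer in unpublished work, and they then proved the affine case of the conjecture \cite{BS23}. Their proof reduces to rank $3$ configurations which are \newword{clean}, meaning that every biclosed set is weakly separated from its complement by a hyperplane. Barkley, Defant, Hersh, McCammond, McConville and Speyer then proved that every rank $3$ root system is clean \cite{U3,Rank3}. This describes the biclosed sets in rank $3$ and proves the conjecture there.

In higher rank, biclosed sets need not be weakly separable \cite{BS22}, and joins cannot in general be computed as convex hulls \cite[Section 2.4.2]{Labbe}. These facts leave room for a description by more elaborate data. Indeed, weak separability already fails in affine type, where the classification is very simple. We show that the known cases are the only ones with such a description.

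To compare classification problems we use Borel reducibility, which we recall in Section~\ref{sec:borel}. The set $\Bic(W)$ is closed in $2^{\pos}$, and we write $E_W$ for the relation of lying in the same $W$-orbit. We call an irreducible Coxeter group \newword{indefinite} if it is neither finite nor affine.

\begin{Atheorem}
Let $W$ be an irreducible Coxeter group of finite rank.
\begin{enumerate}
\item If $W$ is finite or affine, then $E_W$ has finitely many classes.
\item If $W$ is indefinite of rank $3$, then $E_W$ is hyperfinite and not smooth.
\item If $W$ is indefinite of rank at least $4$, then $E_W$ is a universal countable Borel equivalence relation.
\end{enumerate}
\end{Atheorem}

Part (1) follows from \cite{BS22}, and we deduce part (2) from \cite{Rank3}. Our main result is part (3). It says that the classification of biclosed sets is as hard as the orbit problem of a countable group can be. For example, it contains the isomorphism problem for finitely generated groups. There is no crystallographic hypothesis, so it applies to the reflection groups of compact hyperbolic tetrahedra as well as to the Weyl group of $E_{10}$.

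The cause is a phenomenon emphasized in \cite{BS23}: the rank of a root subsystem can exceed the dimension of its span. The example there is a subsystem of $\widetilde A_3$ of rank $4$ and dimension $3$. We show that in indefinite type the excess is always infinite. Write $U_n$ for the \newword{universal Coxeter group} of rank $n$, which is the free product of $n$ groups of order two, and write $U_\infty$ when the rank is countably infinite.

\begin{Btheorem}
Let $W$ be indefinite of finite rank at least $4$. In the standard realization of $W$ there is a three-dimensional subspace $L$ such that the root subsystem $\Phi\cap L$ has a standard parabolic subsystem of type $U_\infty$. Consequently, $\Bic(W)$ has an interval isomorphic to $\Bic(U_n)$ for every $n\le\infty$.
\end{Btheorem}

Edgar \cite{Edgar} proved that indefinite groups have universal reflection subgroups of every finite rank; see also \cite[Section 6]{DHR}. This holds already in rank $3$, so it cannot account for the difference between parts (2) and (3) of Theorem~A. What matters in Theorem~B is that the subsystem is obtained by linear and parabolic restriction, so that all of its biclosed sets extend to $\Phi$. For particular groups, linear subsystems of infinite rank are familiar from the study of centralizers of reflections \cite{Brink}.

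Our last theorem gives consequences which do not mention Borel sets.

\begin{Ctheorem}
Let $W$ be indefinite of finite rank at least $4$.
\begin{enumerate}
\item There is an infinite set $T\subseteq\pos$ such that every subset of $T$ is the intersection of $T$ with a biclosed set. No other irreducible Coxeter group of finite rank has this property.
\item For any map $\iota:\pos\to\RR^d$ and any semialgebraic set $Y\subseteq\RR^d\times\RR^e$, some biclosed set is not of the form $\{\beta:(\iota(\beta),p)\in Y\}$ with $p\in\RR^e$.
\item Some biclosed set is fixed by a nonabelian free subgroup of $W$.
\item The first-order theory of the poset $\Bic(W)$ is undecidable.
\end{enumerate}
\end{Ctheorem}

We neither prove nor use Dyer's lattice conjecture.

Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:faces} we explain how to extend biclosed sets from subsystems, changing the realization between one step and the next. Section~\ref{sec:infinite} constructs the subspace $L$. In Section~\ref{sec:free} we find a further subsystem with a free group of symmetries, and use it to build a large family of biclosed sets. In Section~\ref{sec:orbits} we control the identifications which $W$ makes within this family. Section~\ref{sec:rank3} treats rank $3$, and Section~\ref{sec:conclusion} assembles the proofs. We end with some remarks in Section~\ref{sec:remarks}.

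\section{Preliminaries}\label{sec:prelim}

\subsection{Coxeter groups and root systems}
Let $(W,S)$ be a Coxeter system, with $S$ finite or countable and with Coxeter matrix $(m_{st})$. A \newword{realization} is a real vector space $V$ with a basis $\{\alpha_s:s\in S\}$ and a symmetric bilinear form such that
\begin{equation}\label{eq:gram}
(\alpha_s,\alpha_t)=-2\cos(\pi/m_{st})\ \text{ if } m_{st}<\infty,
\qquad
(\alpha_s,\alpha_t)\le-2\ \text{ if } m_{st}=\infty.
\end{equation}
It is \newword{standard} if equality always holds in the second condition. For a vector $\alpha$ with $(\alpha,\alpha)=2$ we put $s_\alpha(v)=v-(\alpha,v)\alpha$. The group $W$ acts faithfully on $V$, with $s$ acting as $s_{\alpha_s}$. The roots are the vectors $w\alpha_s$, and $\Phi=\pos\sqcup-\pos$. The inversion set of $w$ is $N(w)=\pos\setminus w\pos$. We refer to \cite{BB} for background.

We say that a word $s_1\cdots s_k$, not necessarily reduced, \newword{crosses} the roots $s_1\cdots s_{i-1}\alpha_{s_i}$ for $1\le i\le k$. Up to sign, every inversion of $w$ is crossed by every word for $w$.

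\subsection{Root subsystems}
A \newword{root subsystem} is a subset $\Phi'\subseteq\Phi$ which is preserved by the reflections in its own elements. These reflections generate a group $W'$. The \newword{fundamental roots} of $\Phi'$ are the elements of $\Phi'_+=\Phi'\cap\pos$ which are not nonnegative combinations of the others. We use the following facts \cite{Dyer1990,BD}. The reflections in the fundamental roots are Coxeter generators of $W'$, and the pairings of the fundamental roots satisfy \eqref{eq:gram}. In particular, distinct fundamental roots have nonpositive pairing. The realization of $W'$ with the same pairings maps linearly to $V$, and this map takes its positive roots bijectively to $\Phi'_+$. The map need not be injective on the whole space. However, a subsystem which spans a plane has exactly two fundamental roots.

A subset of the fundamental roots of $\Phi'$ generates a \newword{standard parabolic subsystem} of $\Phi'$.

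\begin{lemma}\label{lem:gallery}
Let $\Phi'$ be a root subsystem.
\begin{enumerate}
\item If a word crosses a root of $\Phi'$, then the first such root is fundamental in $\Phi'$.
\item If $w\Phi'=\Phi'$ and $N(w)\cap\Phi'=\emptyset$, then $w$ permutes the fundamental roots of $\Phi'$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $N(w)\cap\Phi'=\emptyset$, then $\Phi'\cap w\pos=\Phi'_+$. This gives (2). In (1), the root in question is $w\alpha_s$ for such a $w$. It lies in $w\pos$ and is not a nonnegative combination of other elements of $w\pos$, so it is fundamental in $\Phi'$.
\end{proof}

\subsection{Biclosed sets and positive systems}\label{sec:possys}
A set of roots is \newword{closed} if it contains every root which is a nonnegative combination of two of its elements. A \newword{positive system} is a closed set $\Psi$ with $\Phi=\Psi\sqcup-\Psi$. The map $\Psi\mapsto\pos\setminus\Psi$ is a bijection from positive systems to biclosed sets; see \cite[Section 3.3]{BS22}. It sends $w\pos$ to $N(w)$, and every finite biclosed set arises in this way. The group $W$ permutes the positive systems, and this defines its action on $\Bic(W)$.

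These notions do not depend on the realization \cite{Dyer2019}. Indeed, the roots of any realization are in natural $W$-equivariant bijection with the signed reflections. Three roots lie in a plane exactly when their reflections generate a reflection subgroup of rank at most $2$. The angular order of the roots of such a subgroup is determined by its Coxeter generators. The same reasoning applies to a subsystem $\Phi'$. We may therefore test whether a subset of $\Phi'$ is a positive system of $\Phi'$ either in $V$ or in any realization of $W'$.

\subsection{Universal Coxeter groups}
Take any realization of a universal Coxeter group, and let $T$ be its set of simple roots. Each positive root has a unique expression
\[
\rho=s_{t_1}\cdots s_{t_{k-1}}(t_k),\qquad t_i\in T,\quad t_i\ne t_{i+1}.
\]
We call $t_1$ the \newword{head} of $\rho$ and $k$ its \newword{depth}. We write $\hgt(\rho)$ for the sum of the coefficients of $\rho$.

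\begin{lemma}\label{lem:head}
In a realization of a universal Coxeter group, the following hold.
\begin{enumerate}
\item In any positive root, the coefficient of the head exceeds the sum of the other coefficients by at least $1$.
\item Suppose that the rank is finite and that distinct simple roots have pairing at most $-3$. Then for each root $\beta$ and each $R>0$, only finitely many roots $\rho$ satisfy $|(\beta,\rho)|\le R$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (1) by induction on depth, the case of a simple root being clear. Suppose that $\rho$ satisfies (1), and let $t\in T$ be different from its head. Let $c$ be the coefficient of $t$ in $\rho$ and let $\sigma$ be the sum of the other coefficients, so that $\sigma\ge c+1$. The coefficient of $t$ in $s_t\rho$ is at least $2\sigma-c\ge\sigma+1$, as required. This also shows that $\hgt(\rho)$ is at least the depth of $\rho$.

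For (2) we may assume that $\beta=t$ is simple. Replacing $\rho\ne\pm t$ by one of $\pm\rho$ and $\pm s_t\rho$, we may assume that $\rho$ is positive with head different from $t$. Then $-(t,\rho)\ge3\sigma-2c\ge\sigma\ge\hgt(\rho)/2$, which bounds the depth of $\rho$.
\end{proof}

\subsection{Borel equivalence relations}\label{sec:borel}
Let $E$ and $F$ be Borel equivalence relations on standard Borel spaces. We say that $E$ \newword{reduces} to $F$ if there is a Borel map $\varphi$ such that $x\mathrel{E}y$ if and only if $\varphi(x)\mathrel{F}\varphi(y)$. A relation is \newword{countable} if its classes are countable. A countable relation is \newword{smooth} if it reduces to equality on $\RR$. It is \newword{hyperfinite} if it is an increasing union of a sequence of Borel equivalence relations with finite classes. It is \newword{universal} if every countable Borel equivalence relation reduces to it.

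We use the following results from \cite{DJK,JKL}. The translation action of a free group of rank $2$ on the set of its subsets has a universal orbit relation. Universal relations are not hyperfinite. A countable Borel equivalence relation is hyperfinite if it is contained in, or reduces to, a hyperfinite one. All nonsmooth hyperfinite relations reduce to one another; the standard example is congruence modulo $\QQ$ on $\RR$.

\section{Extending biclosed sets from faces}\label{sec:faces}

A \newword{face} of $\Phi$ is a pair $(\Phi',P)$, consisting of a root subsystem $\Phi'$ and a $W'$-invariant set of roots $P$, such that:
\begin{itemize}
\item $\Phi=P\sqcup\Phi'\sqcup-P$, and
\item $P\cup\Psi'$ is a positive system of $\Phi$ for every positive system $\Psi'$ of $\Phi'$.
\end{itemize}
The classification in \cite{BS22} is organized around the faces coming from the finite Coxeter fan. By Section~\ref{sec:possys}, being a face does not depend on the realization.

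\begin{lemma}\label{lem:faces}
Faces can be constructed as follows.
\begin{enumerate}
\item For a linear functional $\theta$ on any realization, $(\Phi\cap\ker\theta,\ \{\beta\in\Phi:\theta(\beta)>0\})$ is a face.
\item If $\Phi'$ is a standard parabolic subsystem, then $(\Phi',\pos\setminus\Phi')$ is a face.
\item If $V$ is finite dimensional and $L$ is a subspace, then there is a face $(\Phi\cap L,P)$.
\item If $(\Phi',P)$ is a face of $\Phi$ and $(\Phi'',P')$ is a face of $\Phi'$, then $(\Phi'',P\cup P')$ is a face of $\Phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the reflections in $\Phi\cap\ker\theta$ fix $\theta$. Let a root $\gamma$ be a positive combination of $\alpha,\beta\in P\cup\Psi'$. Then either $\theta(\gamma)>0$, or else all three roots lie in $\ker\theta$ and $\gamma\in\Psi'$. For (2), let $\theta$ be $0$ on the simple roots in $\Phi'$ and $1$ on the others. For (3), since $\Phi$ is countable, we may choose $\theta$ which vanishes on $L$ and on no root outside $L$. Part (4) is immediate from the definition.
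\end{proof}

\begin{lemma}\label{lem:interval}
If $(\Phi',P)$ is a face, then $\Bic(W)$ has an interval isomorphic to $\Bic(W')$.
\end{lemma}

\begin{proof}
Put $B_0=\pos\cap-P$. By the definition of a face, $B_0\sqcup B'$ is biclosed whenever $B'$ is biclosed in $\Phi'_+$. Conversely, every biclosed set meets $\Phi'_+$ in a biclosed subset of $\Phi'_+$. So these sets form the whole interval from $B_0$ to $B_0\sqcup\Phi'_+$.
\end{proof}

If we applied Lemma~\ref{lem:faces}(1) repeatedly in a single realization, we would obtain only weakly separable sets. We get more because each new subsystem may be given a new realization, in which its fundamental roots are linearly independent.

\section{A three-dimensional subsystem of infinite rank}\label{sec:infinite}

In Sections~\ref{sec:infinite} through~\ref{sec:orbits}, the group $W$ is indefinite of finite rank $n\ge4$, and $V$ is its standard realization. Our plan is to find an element of $W$ which acts nontrivially only on a plane containing no roots. Adding a generic root to this plane will give $L$.

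Let $V_0$ be the radical of the form. Benoist and de la Harpe \cite{BdH} proved that the Zariski closure of $W$ is the group of all isometries of $V$ which fix $V_0$ pointwise; see also \cite[Theorem 5]{Cornulier}. Let $G$ be the identity component of this group in the Zariski topology. Then $G$ is irreducible, and $W\cap G$ is Zariski dense in $G$.

\begin{lemma}\label{lem:generic}
If $u\notin V_0$, then $Gu$ spans $V$. The set $\Phi$ is not contained in finitely many proper subspaces. For each root $\alpha$ there is a root $\beta$ with $|(\alpha,\beta)|>2$.
\end{lemma}

\begin{proof}
The form on $V/V_0$ is indefinite. It cannot have signature $(1,1)$, since then two of any three simple roots would have pairing at least $2$. Hence $\dim V/V_0\ge3$, and $G$ acts irreducibly on $V/V_0$, through its special orthogonal group. Moreover $Gu\supseteq u+V_0$ for $u\notin V_0$. This proves the first claim, and the second follows by Zariski density.

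The vectors $h\alpha-\alpha$, for $h\in G$, span a $G$-invariant subspace not contained in $V_0$, so they span $V$. Thus $(\alpha,h\alpha)$ is a nonconstant function on $G$, and it takes infinitely many values on $W\cap G$. Only finitely many numbers in $[-2,2]$ occur as pairings of roots \cite[Section 4.5]{BB}, so the last claim follows.
\end{proof}

\begin{prop}\label{prop:U3}
There is a three-dimensional subspace $M$ which is spanned by three fundamental roots of $\Phi\cap M$ whose pairings with one another are less than $-2$.
\end{prop}

\begin{proof}
Choose a simple root $\alpha$ and a root $\beta$ with $|(\alpha,\beta)|>2$. Put $D=\Span(\alpha,\beta)$ and $g=s_\alpha s_\beta$. Then $V=D\oplus D^\perp$, and $g$ is the identity on $D^\perp$. In $D$ it has isotropic eigenvectors $v$ and $v'$, with eigenvalues $\lambda>1$ and $\lambda^{-1}$. We scale them so that $\alpha=v+v'$. Fix a word for $g$, and write the roots which it crosses as
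\[
\gamma_l=a_lv+b_lv'+c_l,\qquad c_l\in D^\perp.
\]
Let $C$ be the finite set consisting of $v'$ and the nonzero $c_l$.

We choose $h_1,h_2,h_3\in W$ so that the vectors $v_i=h_iv$ satisfy:
\begin{itemize}
\item[(i)] $(v_i,v_j)\ne0$ for $i\ne j$, and
\item[(ii)] $v_1,v_2,v_3,h_ic$ are linearly independent, for each $i$ and each $c\in C$.
\end{itemize}
These are finitely many Zariski open conditions on $G^3$. Each is nonempty because $Gv$ spans $V$; for (ii) we also use that $v$ and $c$ are independent and that $n\ge4$. So they can be met simultaneously in $(W\cap G)^3$.

Put $v_i'=h_iv'$. For positive integers $k_1,k_2,k_3$, put $x_i=\lambda^{-2k_i}$ and
\[
\beta_i=h_ig^{k_i}\alpha=\lambda^{k_i}(v_i+x_iv_i'),\qquad M=\Span(\beta_1,\beta_2,\beta_3).
\]
Let $\omega_i$ be a fixed word for $h_i$, followed by $k_i$ copies of the word for $g$, followed by $s_\alpha$. It crosses finitely many roots which do not depend on $k_i$, then the roots $h_ig^j\gamma_l$ for $0\le j<k_i$, and finally $\beta_i$. We claim that the $k_i$ can be chosen, all as large as we like, so that $\omega_i$ crosses no root in $M$ other than $\pm\beta_i$.

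By (ii), there is an $\epsilon>0$ with the following property. If all $x_i<\epsilon$, then $\dim M=3$, and $M$ contains neither $v_i'$ nor any vector $h_i(c_l+yv')$ with $c_l\ne0$ and $|y|<\epsilon$. Assume from now on that all $x_i<\epsilon$.

\textbf{Roots with $c_l=0$.} Here $h_ig^j\gamma_l$ lies in the plane $h_iD$, which meets $M$ only in the line $\RR\beta_i$.

\textbf{Roots with $c_l\ne0$ and $j$ large.} Modulo $\RR\beta_i$, the root $h_ig^j\gamma_l$ equals $h_i(c_l+yv')$, where
\[
y=b_l\lambda^{-j}-a_l\lambda^{j-2k_i},\qquad |y|\le(|a_l|+|b_l|)\lambda^{-j}.
\]
So there is a $j_0$, independent of the $k_i$, such that this root is not in $M$ when $j\ge j_0$.

\textbf{The remaining roots.} These belong to a finite set which does not depend on the $k_i$. For $z$ in this set, consider the vector-valued polynomial
\[
p_z(x_1,x_2,x_3)=z\wedge(v_1+x_1v_1')\wedge(v_2+x_2v_2')\wedge(v_3+x_3v_3').
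\]
It is not the zero polynomial. Indeed, if its constant term vanishes, then $z=\sum z_iv_i$ with some $z_i\ne0$. The coefficient of $x_i$ is then $\pm z_i\,v_1\wedge v_2\wedge v_3\wedge v_i'$, which is nonzero by (ii). For every $k_0$, the set $\{\lambda^{-2k}:k\ge k_0\}^3$ is Zariski dense in $\RR^3$. So it contains a point at which no $p_z$ vanishes, and then no such $z$ lies in $M$. This proves the claim.

By Lemma~\ref{lem:gallery}(1), one of $\pm\beta_i$ is fundamental in $\Phi\cap M$ for each $i$. By (i), we have $|(\beta_i,\beta_j)|>2$ for $i\ne j$ once the $k_i$ are large. Since distinct fundamental roots have nonpositive pairing, the proposition follows.
\end{proof}

\begin{prop}\label{prop:plane}
There are an element $f\in W$ and a plane $E\subseteq V$ containing no root, with the following properties. We have $V=E\oplus E^\perp$, the element $f$ is the identity on $E^\perp$, and $E$ is spanned by isotropic eigenvectors of $f$ with eigenvalues $\nu>1$ and $\nu^{-1}$.
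\end{prop}

\begin{proof}
Let $r_1,r_2,r_3$ be the reflections in the three roots from Proposition~\ref{prop:U3}, and let the pairings of these roots be $-a,-b,-c$. Their Gram determinant is $8-2(a^2+b^2+c^2+abc)<0$, so $V=M\oplus M^\perp$. On $M$, the isometry $r_1r_2r_3$ has determinant $-1$ and trace $a^2+b^2+c^2+abc-3>1$. Its eigenvalues on $M$ are therefore $-1,\mu,\mu^{-1}$ with $\mu>1$. Put $f=(r_1r_2r_3)^2$ and $\nu=\mu^2$, and let $E$ be spanned by the eigenvectors for $\mu^{\pm1}$. It remains to show that $E$ contains no root.

Suppose that it contains a root $\rho$. Since $\rho$ is not isotropic, $\rho$ and $f\rho$ span $E$. So $\Phi\cap E$ is an $f$-invariant subsystem with two fundamental roots. As $f$ has infinite order on $E$, it does not permute them. By Lemma~\ref{lem:gallery}(2), we may therefore take $\rho\in N(f)\cap E$.

The set $N(f)\cap M$ is the inversion set of $f$ in the Coxeter group of $\Phi\cap M$. In that group, $f$ belongs to the standard parabolic subgroup $\langle r_1,r_2,r_3\rangle\cong U_3$. So $s_\rho$ belongs to this subgroup too. Now $s_\rho$ fixes $E^\perp$ pointwise and exchanges the two isotropic lines of $E$, so $s_\rho fs_\rho=f^{-1}$. But cyclically reduced words in $U_3$ are conjugate only if they are cyclic shifts of one another, and $(r_3r_2r_1)^2$ is not a cyclic shift of $(r_1r_2r_3)^2$. This is a contradiction.
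\end{proof}

\begin{theorem}\label{thm:infinite}
There is a three-dimensional subspace $L$ such that $\Phi\cap L$ has infinitely many fundamental roots whose pairings with one another are at most $-3$.
\end{theorem}

\begin{proof}
Take $f$ and $E$ from Proposition~\ref{prop:plane}. For each $\delta\in N(f)$, the subspace $E+\RR\delta$ has dimension $3<n$. By Lemma~\ref{lem:generic}, there is a root $\beta$ which lies in none of these subspaces and does not lie in $E^\perp$. Put $L=E+\RR\beta$.

Since $(f-1)V=E$, we have $fL=L$. If some $\delta\in N(f)$ lay in $L$, then $L=E+\RR\delta$, contrary to the choice of $\beta$. So $f$ permutes the fundamental roots of $\Phi\cap L$, by Lemma~\ref{lem:gallery}(2). Since $\beta\notin E^\perp$, some fundamental root $\tau$ is not in $E^\perp$. The roots $f^j\tau$, for $j\in\ZZ$, are then distinct and fundamental. Expanding $\tau$ in eigenvectors of $f$ gives
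\[
(\tau,f^j\tau)=2+\kappa(\nu^j+\nu^{-j}-2)
\]
for a constant $\kappa$. This is nonpositive for $j\ne0$, so $\kappa<0$. For $m$ large, the roots $f^{mj}\tau$ with $j\in\ZZ$ are as required.
\end{proof}

\section{A face with a free group of symmetries}\label{sec:free}

\begin{prop}\label{prop:free}
There are a face $(\Phi_T,P)$ of $\Phi$, with set of fundamental roots $T$, and a free subgroup $H\subseteq W$ of rank $2$, such that:
\begin{enumerate}
\item the Coxeter group $W_T$ of $\Phi_T$ is of type $U_\infty$;
\item $H$ preserves $P$ and acts simply transitively on $T$;
\item for each $t\in T$ and $R>0$, only finitely many $t'\in T$ satisfy $|(t,t')|\le R$ in $V$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose five of the roots from Theorem~\ref{thm:infinite} and call them $\alpha_1,\dots,\alpha_5$. Their reflections $s_1,\dots,s_5$ generate a copy of $U_5$, with root subsystem $\Phi_5$. By Lemma~\ref{lem:faces}, there is a face $(\Phi_5,P_1)$ of $\Phi$.

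We now pass to the standard realization of $U_5$, in which $(\alpha_i,\alpha_j)=-2$ for $i\ne j$. Let $\theta$ be the functional with values $(1,1,1,-3,0)$ on $\alpha_1,\dots,\alpha_5$. To $w\in U_5$ we attach the vector $(\theta(w\alpha_1),\dots,\theta(w\alpha_5))$. Replacing $w$ by $ws_i$ adds twice the $i$th entry to every other entry and then negates the $i$th entry; this is the numbers game \cite[Section 4.3]{BB}. We compute
\begin{align*}
(1,1,1,-3,0)&\xrightarrow{s_1}(-1,3,3,-1,2)\xrightarrow{s_4}(-3,1,1,1,0)\xrightarrow{s_2}(-1,-1,3,3,2)\\
&\xrightarrow{s_1}(1,-3,1,1,0)\xrightarrow{s_4}(3,-1,3,-1,2)\xrightarrow{s_2}(1,1,1,-3,0).
\end{align*}
Thus $g_2=(s_1s_4s_2)^2$ fixes $\theta$. The entries which were negated are the values of $\theta$ on the roots crossed, and none of them is zero. By symmetry, the same statements hold for $g_3=(s_1s_4s_3)^2$. The elements $g_2$ and $g_3$ do not commute, and they lie in the even subgroup of $U_5$, which is free. So $H=\langle g_2,g_3\rangle$ is free on these two generators.

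Let $(\Phi_\theta,P_2)$ be the face of $\Phi_5$ defined by $\theta$. By Lemma~\ref{lem:gallery}(2), the group $H$ permutes the fundamental roots of $\Phi_\theta$. One of these is $\alpha_5$, and we put $T=H\alpha_5$. The centralizer of $s_5$ in $U_5$ is $\{1,s_5\}$, so $H$ acts simply transitively on $T$. Let $\Phi_T$ be the standard parabolic subsystem of $\Phi_\theta$ generated by $T$, and put $P_3=(\Phi_\theta)_+\setminus\Phi_T$ and $P=P_1\cup P_2\cup P_3$.

By Lemma~\ref{lem:faces}, the pair $(\Phi_T,P)$ is a face of $\Phi$. Each $P_i$ is $H$-invariant, which gives (2). Any two distinct reflections in $U_5$ generate an infinite group, which gives (1). Finally, (3) follows from Lemma~\ref{lem:head}(2), applied to the realization of $U_5$ with the pairings inherited from $V$.
\end{proof}

For $A\subseteq T$, let $\Psi_A$ consist of $P$, the positive roots of $\Phi_T$ whose head is in $A$, and the negatives of the other positive roots of $\Phi_T$.

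\begin{lemma}\label{lem:family}
Each $\Psi_A$ is a positive system of $\Phi$. We have $\Psi_A\cap T=A$, and $h\Psi_A=\Psi_{hA}$ for $h\in H$. The map $A\mapsto\Psi_A$ is continuous.
\end{lemma}

\begin{proof}
In the standard realization of $W_T$, consider the functional which is $1$ on $A$ and $-1$ on $T\setminus A$. By Lemma~\ref{lem:head}(1), it vanishes on no root, and it is positive exactly on $\Psi_A\cap\Phi_T$. So this set is a positive system of $\Phi_T$, and $\Psi_A$ is a positive system of $\Phi$. The other claims follow directly from the definition and Proposition~\ref{prop:free}(2).
\end{proof}

\section{Separating orbits}\label{sec:orbits}

Lemma~\ref{lem:family} embeds the action of a free group on its subsets into the action of $W$ on biclosed sets. This is not yet a reduction, because elements of $W$ outside $H$ might make further identifications. We remove these in two steps.

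\begin{lemma}\label{lem:rigid}
There is a countable collection $\mathcal N$ of subsets of $T$ with the following property. If $A,A'\notin\mathcal N$ and $w\in W$ satisfy $w\Psi_A=\Psi_{A'}$, then $wT=T$ and $wA=A'$.
\end{lemma}

\begin{proof}
Consider an element $w$ with $w\Phi_T\not\subseteq\Phi_T$. Fix a positive root $\rho\in\Phi_T$ with $w\rho\notin\Phi_T$, and let $t\in T$ be different from the head of $\rho$. Since $\rho=s_t(s_t\rho)$, at least one of $t$ and $s_t\rho$ is sent outside $\Phi_T$ by $w$. Call it $\rho_t$; it is a positive root with head $t$. If $w\Psi_A=\Psi_{A'}$ for some $A'$, then
\[
t\in A\iff\rho_t\in\Psi_A\iff w\rho_t\in P.
\]
So $w$ determines $A$ except possibly at the head of $\rho$, and there are at most two possibilities for $A$. Let $\mathcal N$ consist of these possibilities, for all such $w$, together with the finite and cofinite subsets of $T$.

Now let $A,A'\notin\mathcal N$ and $w\Psi_A=\Psi_{A'}$. Applying the previous paragraph to $w$ and to $w^{-1}$, we find that $w\Phi_T=\Phi_T$. The set $N(w)\cap\Phi_T$ is finite and biclosed in $(\Phi_T)_+$, so it is the inversion set of some $u\in W_T$ there. Then $w(\Phi_T)_+=u(\Phi_T)_+$, and hence $wT=uT$.

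Suppose that $u\ne1$. Then all but one of the roots in $uT$ are positive and have the same head, given by the first letter of $u$. So $wT\cap\Psi_{A'}$ is finite or cofinite in $wT$. But $wT\cap\Psi_{A'}=wA$, and $A\notin\mathcal N$. Therefore $u=1$, so $wT=T$ and $wA=T\cap\Psi_{A'}=A'$.
\end{proof}

Let $\Gamma$ be the group of permutations of $T$ induced by those $w\in W$ with $wT=T$. It contains $H$ and may be larger. We deal with this by writing our data in an asymmetric alphabet, in the spirit of the coding arguments of \cite{DJK}.

\begin{lemma}\label{lem:code}
There are a free subgroup $K\subseteq H$ of rank $2$ and a continuous $K$-equivariant injection $X\mapsto A(X)$, from subsets of $K$ to subsets of $T$, with the following property. If $\gamma\in\Gamma$ and $\gamma A(X)=A(Y)$, then $\gamma\in K$ and $\gamma X=Y$.
\end{lemma}

\begin{proof}
We begin with two observations. First, a nonempty finite set $Z\subseteq T$ has finite stabilizer in $\Gamma$. Indeed, the stabilizer permutes the elements $t\in T$ with $|(t,z)|\le R$ for some $z\in Z$. These form a finite set by Proposition~\ref{prop:free}(3), and they span $\Span(T)$ when $R$ is large. Second, each $\gamma\ne1$ in $\Gamma$ moves infinitely many elements of $T$. Indeed, if a finite subset of $T$ spans $\Span(T)$, then $\gamma$ moves an element of each of its $H$-translates, and infinitely many of these translates are pairwise disjoint.

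Now let $Z\subseteq T$ be finite with $|Z|\ge2$, and let $R(Z)$ be the maximum of $|(z,z')|$ over $z,z'\in Z$. All but finitely many $x\in T$ satisfy $|(x,z)|>R(Z)$ for every $z\in Z$. Such an $x$ is the only element of $Z\cup\{x\}$ whose pairings with all the other elements exceed $R(Z)$ in absolute value. So the stabilizer of $Z\cup\{x\}$ consists of the elements which stabilize $Z$ and fix $x$. By our two observations, we can repeatedly enlarge $Z$ in this way until its stabilizer is trivial. Enlarging it once more, we obtain finite sets $Z_0\subsetneq Z_1$, both with trivial stabilizer in $\Gamma$.

Put $R=R(Z_1)$. Only finitely many $h\in H$ satisfy $|(z,hz')|\le R$ for some $z,z'\in Z_1$. For $m$ large, the group $K=\langle g_2^m,g_3^m\rangle$ contains none of them except the identity. For $X\subseteq K$, put
\[
A(X)=\bigcup_{h\in X}hZ_1\ \cup\bigcup_{h\in K\setminus X}hZ_0.
\]
The sets $hZ_1$ for $h\in K$ are pairwise disjoint, so this is a continuous equivariant injection.

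Join two elements of $A(X)$ when their pairing is at most $R$ in absolute value. The components of this graph are exactly the sets in the displayed union. Suppose that $\gamma A(X)=A(Y)$. Since $\gamma$ preserves pairings, it takes components to components of the same size. One component of $A(X)$ is $Z_i$, with $i=0$ or $1$, so $\gamma Z_i=hZ_i$ for some $h\in K$. Hence $\gamma=h$, and $hX=Y$.
\end{proof}

\begin{theorem}\label{thm:universal}
The relation $E_W$ is universal.
\end{theorem}

\begin{proof}
Let $\mathcal X$ be the set of those $X\subseteq K$ with $A(X)\in\mathcal N$; it is countable. By Lemmas~\ref{lem:family}, \ref{lem:rigid} and~\ref{lem:code}, if $X,Y\notin\mathcal X$, then $\Psi_{A(X)}$ and $\Psi_{A(Y)}$ are in the same $W$-orbit if and only if $X$ and $Y$ are in the same $K$-orbit.

Let $F$ be a countable Borel equivalence relation on a space $\Omega$. The product of $F$ with equality on $\RR$ is again a countable Borel equivalence relation, so it has a reduction $\varphi$ to the orbit relation of $K$ on its subsets. The sets $\varphi(\Omega\times\{r\})$, for $r\in\RR$, are pairwise disjoint. So one of them avoids $\mathcal X$. For this $r$, the map $x\mapsto\pos\setminus\Psi_{A(\varphi(x,r))}$ reduces $F$ to $E_W$.
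\end{proof}

\section{The rank three case}\label{sec:rank3}

\begin{prop}\label{prop:rank3}
If $W$ is indefinite of rank $3$, then $E_W$ is hyperfinite and not smooth.
\end{prop}

\begin{proof}
We use the following facts from \cite{Rank3}. The standard realization has signature $(2,1)$, and $W$ acts on the hyperbolic plane $\mathbb H^2$ with a triangle of finite area as fundamental domain. Let $Q$ be the circle of isotropic lines. The lines spanned by roots accumulate exactly on $Q$, and the rays spanned by positive roots accumulate exactly on the rays of one half of the isotropic cone. Finally, by \cite[Theorem 1.1]{Rank3}, every biclosed set is weakly separable. So each positive system $\Psi$ admits a nonzero functional $\theta$ which is nonnegative on $\Psi$. We say that $\theta$ \newword{supports} $\Psi$.

Suppose that $\Psi$ is supported by two functionals $\theta$ and $\theta'$ which are not proportional. Then $\theta\theta'\ge0$ on $\Phi$, and hence on the isotropic cone. If $\theta$ vanished on two isotropic lines, it would change sign at both, and so $\theta'$ would vanish on both. This is impossible. Thus each of $\theta$ and $\theta'$ vanishes on at most one isotropic line, and these lines are different. It follows that $\theta+\theta'$ vanishes on no isotropic line, so it has constant sign on all but finitely many positive roots. Hence $\Psi=\pm w\pos$ for some $w\in W$.

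Away from these two orbits, we therefore have an equivariant map which sends $\Psi$ to its unique ray of supporting functionals, and these functionals vanish on one or two points of $Q$. The map is Borel, since its graph is closed. It is countable-to-one, since $\Phi\cap\ker\theta$ has rank at most $2$ and so has only countably many positive systems. By Section~\ref{sec:borel}, hyperfiniteness of $E_W$ will follow from hyperfiniteness of the orbit relation on such rays.

The rays which vanish at one point of $Q$ form two copies of $Q$. The action of $W$ on $Q$ is hyperfinite, by \cite{MS} when the triangle is compact and by \cite{Karpinski} in general. The rays which vanish at two points correspond to cooriented geodesics, and form the space $\Isom(\mathbb H^2)/\Isom(\RR)$. The orbit relation of $W$ on this space reduces to that of $\Isom(\RR)$ on $W\backslash\Isom(\mathbb H^2)$. The group $\Isom(\RR)$ is compactly generated and has polynomial growth, so the latter relation reduces to a hyperfinite one \cite[Theorem 1.16]{JKL}. Thus $E_W$ is hyperfinite.

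For $\xi\in Q$, let $\theta_\xi$ be a nonzero functional which vanishes on $\xi$ and is nonnegative on the positive half of the isotropic cone. Discard the countably many $\xi$ which are orthogonal to a root. For the remaining $\xi$, the set $\{\beta:\theta_\xi(\beta)>0\}$ is a positive system. It is not of the form $\pm w\pos$, because the ideal vertices of chambers have been discarded. So it determines $\xi$. This reduces the action of $W$ on a cocountable subset of $Q$ to $E_W$. Every orbit in $Q$ is dense and meager, so this action is not smooth, and neither is $E_W$.
\end{proof}

\section{Conclusion of the proof}\label{sec:conclusion}

\begin{proof}[Proof of Theorem A]
If $W$ is finite, then every biclosed set is an inversion set, and there is one orbit. If $W$ is affine, then by \cite[Theorem 1.1]{BS22} every biclosed set is a translate of one indexed by a face of the finite Coxeter fan and a union of components of the associated subsystem. So there are finitely many orbits. Part (2) is Proposition~\ref{prop:rank3}, and part (3) is Theorem~\ref{thm:universal}.
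\end{proof}

\begin{proof}[Proof of Theorem B]
The roots in Theorem~\ref{thm:infinite} generate a standard parabolic subsystem of $\Phi\cap L$ of type $U_\infty$, and any $n$ of them generate one of type $U_n$. Now apply Lemmas~\ref{lem:faces} and~\ref{lem:interval}.
\end{proof}

\begin{proof}[Proof of Theorem C]
Say that a set of positive roots is \newword{shattered} if each of its subsets is its intersection with a biclosed set. By Lemma~\ref{lem:family}, the infinite set $T$ is shattered. In affine type, $\pos$ is covered by finitely many planes, and a shattered set has at most two roots in each. In rank $3$, any four positive roots can be split into two sets whose cones meet away from the origin, so they are not shattered, by \cite[Theorem 1.1]{Rank3}. This proves (1).

Part (2) follows from (1), because a semialgebraic family of sets has finite Vapnik--Chervonenkis dimension \cite[Chapter 5]{vdD}. For (3), note that $H$ fixes $\Psi_\emptyset$.

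The theory of finite graphs is hereditarily undecidable. So for (4) it suffices to interpret every finite graph in $\Bic(W)$ by a fixed set of formulas with parameters; see \cite{Nies}. Consider a graph with vertex set $I$ and edge set $J$. Let $U$ be the universal Coxeter group with simple roots $\alpha_k$, for $k\in I\sqcup J$. By Theorem~B, two parameters define a copy of $\Bic(U)$, and we work inside it.

Every nonempty biclosed set contains a simple root, so the atoms of $\Bic(U)$ are the sets $\{\alpha_k\}$. If a biclosed set $B$ strictly contains $\{\alpha_i\}$, then $s_i(B\setminus\{\alpha_i\})$ is nonempty and biclosed, so it contains some $\alpha_j$ with $j\ne i$. The elements covering $\{\alpha_i\}$ are therefore the sets $e_{ij}=\{\alpha_i,s_i\alpha_j\}$. Among these, $e_{ij}$ is the only one lying below every common upper bound of $\{\alpha_i\}$ and $\{\alpha_j\}$. Indeed, each such upper bound is closed, and $\pos\cap\Span(\alpha_i,\alpha_j)$ is one of them. Hence $e_{ij}$ is definable from the two atoms.

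Choose the realization of $U$ in which $(\alpha_i,\alpha_j)=-4$ when the vertex $i$ lies on the edge $j$, and all other pairings of distinct simple roots are $-2$. Let $\theta(\alpha_i)=-1$ for $i\in I$ and $\theta(\alpha_j)=3$ for $j\in J$. Our third parameter is the biclosed set $B$ of positive roots on which $\theta$ is negative. The atoms below $B$ are those indexed by $I$. For $i\in I$ and $j\in J$ we have $\theta(s_i\alpha_j)=3+(\alpha_i,\alpha_j)$, so $e_{ij}\subseteq B$ exactly when $i$ lies on $j$. This interprets the graph.
\end{proof}

\section{Remarks on reflection orders and the lattice property}\label{sec:remarks}

\begin{remark}
The biclosed sets used in Kazhdan--Lusztig theory are the initial sections of reflection orders, and the sets $\pos\setminus\Psi_A$ are all of this kind. To see this, take a face $(\Phi',P)$ defined by a functional $\theta$, and order $\pos$ by the ratio $\theta(\beta)/\hgt(\beta)$. Break ties at the value $0$ by a given reflection order on $\Phi'_+$, and break other ties by any reflection order on $\pos$. The ratio is constant or strictly monotone along each rank $2$ subsystem, so the result is a reflection order. Thus every step of our construction takes initial sections to initial sections. In particular, the reductions in Theorem~\ref{thm:universal} take values in the initial sections.
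\end{remark}

\begin{remark}
An interval in a complete lattice is a complete lattice. So Theorem~B shows that Dyer's conjecture for any one indefinite group of rank at least $4$ implies the conjecture for all universal Coxeter groups of countable rank. Theorem~C(2) rules out extending the rank $3$ argument by identifying biclosed sets with the members of some finite dimensional semialgebraic family. It places no such restriction on the approach of \cite{BS23}, which uses geometry only inside rank $3$ subsystems.
\end{remark}

\end{document}
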